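\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\Cov}{\mathrm{Cov}}
\title{Short proofs of efficiency and coverage for subsidiary metrics under optimal policies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A policy chosen to maximize one metric usually affects others. Li, Nassif and Luedtke gave two main guarantees for inference about such a subsidiary metric: a one-step estimator is efficient under a margin condition, and a two-stage confidence interval is valid without one. We give shorter proofs of both at full strength. Efficiency follows from a single bias bound, obtained by Cauchy--Schwarz, which yields both asymptotic linearity and pathwise differentiability. Coverage follows from the central limit theorem in four dimensions, with no uniform confidence band. We also treat their jointly calibrated interval, proving coverage for symmetric first-stage cutoffs under a Donsker condition and showing that coverage can fail for asymmetric ones.
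\end{abstract}

\section{Introduction}

\subsection{Literature review}

A treatment rule that maximizes survival also has a cost and a rate of side effects, and anyone deciding whether to adopt it needs confidence intervals for these. Inference about the maximized metric itself is well understood \cite{LvdL}. A plug-in rule errs only where the treatment effect is small, so margin conditions make its regret of higher order than its estimation error \cite{AT,QM,LvdL}. Other metrics do not have this protection, and their estimators can converge more slowly than $n^{-1/2}$ \cite{CCG}.

Li, Nassif and Luedtke \cite{LNL} address this problem in two ways. Their Theorem 1 shows that a one-step estimator is efficient when the ratio of the subsidiary to the primary treatment effect has light enough tails. Its proof controls the error from using the wrong policy twice. For pathwise differentiability, the ratio is truncated at a level tuned to the perturbation. For asymptotic linearity, its range is cut into infinitely many slices, which are then summed by parts.

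Their Theorem 2 shows that a two-stage interval is valid without any margin condition. In the spirit of \cite{BB}, the first stage discards implausible policies and the second combines marginal intervals for the rest. The proof passes through five lemmas: a Donsker property, a uniform confidence band, retention of all optimal policies, and closedness and compactness of the optimal set. It ends by applying an intersection-union argument \cite{BH} to two extremal policies. We know of no other proofs of these two theorems.

In this work, we base each theorem on one lemma. For the first, we use the tail condition only to see that the ratio is square integrable. The familiar comparison argument for plug-in rules \cite{AT,QM,LvdL} then needs just one extra application of Cauchy--Schwarz, and both the truncation and the slicing disappear. Differentiability follows from the same bound, by the known device of reading a gradient off a von Mises expansion (see, e.g., \cite{KBW}). For the second, we carry the extremal-policy idea of \cite{LNL} back into the first stage, where only one policy per endpoint has to survive. The distinction between retaining a given optimizer and retaining all of them also appears in argmin inference \cite{KR}. None of our proofs uses a result of \cite{LNL}.

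\subsection{Notation and objectives}

We observe $n$ independent copies of $(X,A,Y)\sim P_0$, where $X$ is a feature, $A\in\{0,1\}$ an action and $Y$ an outcome. The model is nonparametric. Each policy $\pi$ in a class $\Pi$ of measurable maps from features to actions has a primary metric $\Omega_\pi(P)$ and a subsidiary metric $\Psi_\pi(P)$. Let $\Pi_P^*$ be the set of maximizers of $\pi\mapsto\Omega_\pi(P)$, and write
\[
\omega_\pi=\Omega_\pi(P_0),\qquad \psi_\pi=\Psi_\pi(P_0),\qquad \omega^*=\sup_{\pi\in\Pi}\omega_\pi,\qquad \Pi^*=\Pi^*_{P_0}.
\]
The targets are $\psi_0^\ell=\inf_{\Pi^*}\psi_\pi$ and $\psi_0^u=\sup_{\Pi^*}\psi_\pi$, written $\psi_0$ when they agree.

We use $Pf=\int f\,dP$, the empirical measure $P_n$, and $\G_n=\sqrt n(P_n-P_0)$. Norms are taken under $P_0$, and $L^2_0$ is the mean-zero subspace of $L^2(P_0)$. If a coverage event is not measurable, its probability is understood as an inner probability.

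Section~\ref{sec:wald} treats efficiency and Section~\ref{sec:general} treats coverage. Complete proofs are in the appendices. Conditions and theorems are numbered as in the January 2024 arXiv version of \cite{LNL}, to which all our comparisons refer.

\section{Wald-type inference with a margin condition}\label{sec:wald}

Here $Y=(Y^\star,Y^\dagger)$, the class $\Pi$ is unrestricted, and
\[
\Omega_\pi(P)=\int \E_P[Y^\star\mid A=\pi(x),X=x]\,dP(x),\qquad
\Psi_\pi(P)=\int\mu_P(\pi(x),x)\,dP(x),
\]
where $\mu_P(a,x)=\E_P[Y^\dagger\mid A=a,X=x]$. So that these are defined at $P_0$ for every policy, we take it that both actions have positive probability given $X$ and that $\int\E_0[|Y|\mid A=a,X=x]\,dP_0(x)<\infty$ for $a=0,1$.

Let $p_P(a|x)=P(A=a\mid X=x)$. The primary and subsidiary conditional treatment effects are
\[
q_P(x)=\E_P[Y^\star\mid A=1,X=x]-\E_P[Y^\star\mid A=0,X=x],\qquad s_P(x)=\mu_P(1,x)-\mu_P(0,x).
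\]
A subscript $0$ stands for $P_0$.

\begin{condition}[Margin between the outcomes]\label{c1}
There are $C_1>0$ and $\zeta>2$ such that $P_0(|s_0|\ge C_1t|q_0|)\le t^{-\zeta}$ for all $t>1$.
\end{condition}

\begin{condition}[Margin for the primary outcome]\label{c2}
There are $C<\infty$ and $\gamma>1/\zeta$ such that $P_0(0<|q_0|\le t)\le Ct^\gamma$ for all $t>0$.
\end{condition}

Letting $t\to\infty$ in Condition~\ref{c1} shows that $q_0\neq0$ almost surely. Hence $\pi^*=\I\{q_0>0\}$ is the only optimal policy, up to null sets. The only other consequence of Condition~\ref{c1} that we use is that the ratio $R=|s_0|/|q_0|$ satisfies
\begin{equation}\label{eq:R}
\|R\|_2^2\le C_1^2\Big(1+\int_1^\infty 2t^{1-\zeta}\,dt\Big)<\infty .
\end{equation}

Say that $\pi$ \emph{follows} $P$ if, $P_0$-almost surely, $\pi=1$ where $q_P>0$ and $\pi=0$ where $q_P<0$. Define
\begin{gather*}
\phi_{\pi,P}(x,a,y)=\frac{\I\{a=\pi(x)\}}{p_P(a|x)}\,[y^\dagger-\mu_P(a,x)]+\mu_P(\pi(x),x),\\
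\delta(P)=\|q_P-q_0\|_\infty,\qquad
\rho(P)=\max_{a\in\{0,1\}}\Big\|\frac{p_0(a|\cdot)}{p_P(a|\cdot)}-1\Big\|_2\,\|\mu_P(a,\cdot)-\mu_0(a,\cdot)\|_2 .
\end{gather*}
Note that $P\phi_{\pi,P}=\Psi_\pi(P)$. Put $D(\pi,P)=\phi_{\pi,P}-\Psi_\pi(P)$ and $D_0=D(\pi^*,P_0)$.

\begin{lemma}[Bias bound]\label{lem:bias}
Under Conditions~\ref{c1} and~\ref{c2}, if $\pi$ follows $P$ and $\phi_{\pi,P}$ is $P_0$-integrable, then
\[
|P_0\phi_{\pi,P}-\psi_0|\le 2\rho(P)+C^{1/2}\|R\|_2\,\delta(P)^{1+\gamma/2}.
\]
\end{lemma}

Let $\hat P_n$ estimate $P_0$, and let $\hat\pi=\I\{q_{\hat P_n}>0\}$ be the plug-in policy; any other way of breaking ties is also allowed. With $\hat D=D(\hat\pi,\hat P_n)$, the one-step estimator is
\[
\psi_{OS,n}=\Psi_{\hat\pi}(\hat P_n)+P_n\hat D=P_n\phi_{\hat\pi,\hat P_n}.
\]
The two rate conditions of \cite{LNL} say exactly that the bound in Lemma~\ref{lem:bias} is negligible at $\hat P_n$.

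\begin{condition}[Rate for the primary effect]\label{c3}
$\delta(\hat P_n)^{1+\gamma/2}=o_p(n^{-1/2})$.
\end{condition}

\begin{condition}[Product rate]\label{c4}
$\rho(\hat P_n)=o_p(n^{-1/2})$.
\end{condition}

Efficiency refers to the parameter $\Psi^*(P)=\sup_{\pi\in\Pi_P^*}\Psi_\pi(P)$. We differentiate it along paths
\begin{equation}\label{eq:path}
dP_\epsilon=(1+\epsilon h_\epsilon)\,dP_0,\qquad P_0h_\epsilon=0,\qquad h_\epsilon\to h\text{ pointwise as }\epsilon\to0,
\end{equation}
for which $h_\epsilon$ and $\Cov_0(Y,h_\epsilon\mid A,X)$ are bounded uniformly in $\epsilon$. The proof in \cite{LNL} takes $Y$ to be bounded. In that case the covariance requirement is automatic, and \eqref{eq:path} includes the usual bounded fluctuations of the marginal and conditional distributions. In all cases the scores $h$ form a dense linear subspace of $L_0^2$, as we check in Appendix~\ref{app:A}.

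\begin{theorem}[Efficiency]\label{thm:1}
Suppose that Conditions~\ref{c1}--\ref{c4} hold, that $\hat D$ lies in a fixed $P_0$-Donsker class with probability tending to one, and that $\|\hat D-D_0\|_2=o_p(1)$. Then
\[
\psi_{OS,n}-\psi_0=P_nD_0+o_p(n^{-1/2}).
\]
Furthermore, $\Psi^*$ is pathwise differentiable at $P_0$ with canonical gradient $D_0$, and $\psi_{OS,n}$ is asymptotically efficient.
\end{theorem}

The first assertion comes from Lemma~\ref{lem:bias} at $P=\hat P_n$, and the second from the same lemma at $P=P_\epsilon$.

\section{Inference for general functionals without a margin condition}\label{sec:general}

\subsection{Overview of the intervals}

Now $\Omega_\pi$ and $\Psi_\pi$ are arbitrary parameters with canonical gradients $D_\pi,\tilde D_\pi\in L_0^2$ at $P_0$. Set
\[
\sigma_\pi=\|D_\pi\|_2,\quad \kappa_\pi=\|\tilde D_\pi\|_2,\quad f_\pi=D_\pi/\sigma_\pi,\quad g_\pi=\tilde D_\pi/\kappa_\pi,\quad \F=\{f_\pi:\pi\in\Pi\}.
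\]
Hats denote estimators. Given a lower confidence bound $L_n$ for $\omega^*$ and cutoffs $t$ and $z$, the two stages of \cite{LNL} return
\begin{align*}
\hat\Pi&=\{\pi\in\Pi: L_n\le\hat\omega_\pi+\hat\sigma_\pi t/\sqrt n\},\\
\CI_n(L_n,t,z)&=\Big[\inf_{\pi\in\hat\Pi}\big(\hat\psi_\pi-\hat\kappa_\pi z/\sqrt n\big),\ \sup_{\pi\in\hat\Pi}\big(\hat\psi_\pi+\hat\kappa_\pi z/\sqrt n\big)\Big].
\end{align*}
The cutoffs are calibrated using the centered Gaussian process $\G$ on $L_0^2$ with covariance $P_0(ff')$, taken to be separable on $\F$. Throughout, $\alpha\in(0,1)$.

\subsection{The union bound interval}

We work under the conditions of \cite{LNL}.

\begin{condition}[Uniform asymptotic linearity]\label{c5}
The remainders $r_\pi=\hat\omega_\pi-\omega_\pi-P_nD_\pi$ and $\tilde r_\pi=\hat\psi_\pi-\psi_\pi-P_n\tilde D_\pi$ satisfy $\sup_\Pi|r_\pi|+\sup_{\Pi^*}|\tilde r_\pi|=o_p(n^{-1/2})$.\footnote{The absolute values are not printed in \cite{LNL}, but the condition is used there in this two-sided sense.}
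\end{condition}

\begin{condition}[Policy class]\label{c6}
(1) $\int_0^1\sup_Q\sqrt{\log N(\epsilon,\Pi,L^2(Q))}\,d\epsilon<\infty$, where $N$ is the covering number and $Q$ ranges over finitely supported distributions. (2) $\Pi$ is closed in $L^2(P_0)$. (3) $\Pi^*\ne\emptyset$.
\end{condition}

\begin{condition}[Standard deviations]\label{c7}
Both $\sigma_\pi$ and $\kappa_\pi$ are bounded away from $0$ and $\infty$ on $\Pi$, and $\sup_\Pi(|\hat\sigma_\pi-\sigma_\pi|+|\hat\kappa_\pi-\kappa_\pi|)=o_p(1)$.
\end{condition}

\begin{condition}[Smoothness in the policy]\label{c8}
The map $\pi\mapsto\psi_\pi$ is continuous, and $\pi\mapsto D_\pi$ is Lipschitz, with respect to $\|\cdot\|_2$.
\end{condition}

Once $L_n\le\omega^*$, coverage can be read off four sample means.

\begin{lemma}[Reduction to four means]\label{lem:four}
Assume Conditions~\ref{c5}--\ref{c8} and fix $t,z\in\mathbb R$. There are nonrandom $f^\ell,f^u$ in the closure of $\F$ in $L_0^2$, nonrandom weak limits $g^\ell,g^u$ of sequences from $\{g_\pi:\pi\in\Pi\}$, and random variables $\eta_n=o_p(1)$, such that $[\psi_0^\ell,\psi_0^u]\subseteq\CI_n(L_n,t,z)$ almost surely on the event
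\[
E_n=\big\{L_n\le\omega^*,\ \ \min(\G_nf^\ell,\G_nf^u)>-t+\eta_n,\ \ \max(\G_ng^\ell,-\G_ng^u)<z-\eta_n\big\}.
\]
\end{lemma}

When optimal policies attain $\psi_0^\ell$ and $\psi_0^u$, the four functions are their standardized gradients. The event $E_n$ then ensures that these two policies survive and that their Wald bounds hold. Taking limits spares us from proving that the endpoints are attained.

For $\beta\in(0,\alpha)$, let $t_\beta$ be the $1-\beta/2$ quantile of $\sup_{f\in\F}\G f$, which is finite under Conditions~\ref{c6}--\ref{c8} by Dudley's entropy bound. Let $z_{\alpha,\beta}$ be the $1-(\alpha-\beta)/2$ standard normal quantile.

\begin{theorem}[Coverage]\label{thm:2}
Suppose that Conditions~\ref{c5}--\ref{c8} hold and that $\liminf_n\Pr(L_n\le\omega^*)\ge1-\beta/2$. Then
\[
\liminf_{n\to\infty}\Pr\big\{[\psi_0^\ell,\psi_0^u]\subseteq\CI_n(L_n,t_\beta,z_{\alpha,\beta})\big\}\ge1-\alpha .
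\]
\end{theorem}

The requirement on $L_n$ is part of the definition of the procedure in \cite{LNL}. The proof given there also draws on hypotheses beyond Conditions~\ref{c5}--\ref{c8}. Its Donsker lemma assumes bounded gradients and a Lipschitz bound under every finitely supported distribution, and its closedness lemma uses continuity of $\pi\mapsto\omega_\pi$. Our proof needs none of these.

\subsection{The joint interval}

A variant in \cite{LNL} uses $L_n^\dagger=\sup_\Pi(\hat\omega_\pi-\hat\sigma_\pi t'/\sqrt n)$, with cutoffs $(t',t,z)$ satisfying
\begin{equation}\label{eq:joint}
\inf_{\pi\in\Pi}\Pr\big\{-t\le\G f\le t'\text{ for all }f\in\F,\ |\G g_\pi|\le z\big\}\ge1-\alpha .
\end{equation}
Their Theorem 3 asserts coverage for every such triple. Its proof, however, replaces \eqref{eq:joint} by a one-sided requirement at level $1-\alpha/2$, and Appendix~\ref{app:C} shows that the assertion can fail when $t'\ne t$. Lemma~\ref{lem:four} gives the case $t'=t$, which is the one implemented in \cite{LNL}. Because $L_n^\dagger$ involves all of $\Pi$, we state as a hypothesis the Donsker property that their proof also uses.

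\begin{theorem}[Symmetric joint cutoffs]\label{thm:3}
Suppose that Conditions~\ref{c5}--\ref{c8} hold, that $\F$ is $P_0$-Donsker, and that \eqref{eq:joint} holds with $t'=t$. Then $\liminf_n\Pr\{[\psi_0^\ell,\psi_0^u]\subseteq\CI_n(L_n^\dagger,t,z)\}\ge1-\alpha$.
\end{theorem}

\section{Discussion}

The proofs show that some of the conditions can be relaxed. In Theorem~\ref{thm:1}, any $\gamma>0$ will do. Replacing the last use of Cauchy--Schwarz in Lemma~\ref{lem:bias} by H\"older's inequality changes the exponent $1+\gamma/2$ to $1+\gamma(1-1/r)$, for any $1<r<\zeta$. With this exponent in Condition~\ref{c3}, the theorem holds for every $\zeta>1$, and for $r>2$ the rate requirement is weaker than before.

In Theorem~\ref{thm:2}, neither closedness of $\Pi$ nor continuity of $\pi\mapsto\psi_\pi$ is used. The entropy and Lipschitz conditions serve only to make $t_\beta$ finite and $\F$ totally bounded. The proof also shows that the first-stage cutoff has to control just two Gaussian variables, which suggests that it could be reduced for large policy classes.

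\appendix

\section{Proofs for Section~\ref{sec:wald}}\label{app:A}

We use two textbook facts.
\begin{itemize}
\item[(a)] If $\hat f$ lies in a fixed $P_0$-Donsker class with probability tending to one, and $\|\hat f-f\|_2=o_p(1)$ for some $f\in L^2(P_0)$, then $\G_n(\hat f-f)=o_p(1)$ \cite[Lemma 19.24]{vdV}.
\item[(b)] If a parameter is pathwise differentiable relative to a linear space of scores, an asymptotically linear estimator whose influence function is the canonical gradient is regular and efficient \cite[Lemma 25.23]{vdV}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Conditioning on $(A,X)$ and then on $X$ gives
\[
P_0\phi_{\pi,P}-\psi_0=\E_0\Big[\Big(\frac{p_0(\pi(X)|X)}{p_P(\pi(X)|X)}-1\Big)(\mu_0-\mu_P)(\pi(X),X)\Big]+P_0[(\pi-\pi^*)s_0].
\]
Split the first term according to the value of $\pi(X)$. By Cauchy--Schwarz it is at most $2\rho(P)$ in absolute value.

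Write $\delta=\delta(P)$. Almost surely on $\{\pi\ne\pi^*\}$ we have $q_Pq_0\le0$, hence $0<|q_0|\le\delta$ and $|s_0|\le\delta R$. By Cauchy--Schwarz and Condition~\ref{c2},
\[
|P_0[(\pi-\pi^*)s_0]|\le\delta\,P_0\big[R\,\I\{0<|q_0|\le\delta\}\big]\le\delta\,\|R\|_2\,(C\delta^\gamma)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Asymptotic linearity.} Since $P_0D_0=0$,
\[
\psi_{OS,n}-\psi_0=P_nD_0+(P_n-P_0)(\hat D-D_0)+(P_0\phi_{\hat\pi,\hat P_n}-\psi_0).
\]
The second term is $o_p(n^{-1/2})$ by (a). So is the third, by Lemma~\ref{lem:bias}, \eqref{eq:R} and Conditions~\ref{c3} and~\ref{c4}.

\emph{Differentiability.} Along a path \eqref{eq:path}, Bayes' rule gives
\[
\frac{p_{P_\epsilon}(A|X)}{p_0(A|X)}=\frac{1+\epsilon\E_0[h_\epsilon|A,X]}{1+\epsilon\E_0[h_\epsilon|X]},\qquad
\E_{P_\epsilon}[Y|A,X]-\E_0[Y|A,X]=\frac{\epsilon\,\Cov_0(Y,h_\epsilon|A,X)}{1+\epsilon\E_0[h_\epsilon|A,X]}.
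\]
These are uniformly $1+O(\epsilon)$ and $O(\epsilon)$, so $\delta(P_\epsilon)=O(\epsilon)$ and $\rho(P_\epsilon)=O(\epsilon^2)$.

Choose $\pi_\epsilon\in\Pi^*_{P_\epsilon}$ with $\Psi_{\pi_\epsilon}(P_\epsilon)$ within $\epsilon^2$ of $\Psi^*(P_\epsilon)$, and put $\phi_\epsilon=\phi_{\pi_\epsilon,P_\epsilon}$. For small $\epsilon$ the laws $P_\epsilon$ and $P_0$ are equivalent, so $\pi_\epsilon$ follows $P_\epsilon$. As $q_0\ne0$ almost surely, along any sequence $\epsilon\to0$ we have $\pi_\epsilon\to\pi^*$, and thus $\phi_\epsilon\to D_0+\psi_0$, almost surely. Also, $|\phi_\epsilon|$ is bounded by a constant multiple of the $P_0$-integrable function
\[
\big(1+|Y^\dagger|+|\mu_0(0,X)|+|\mu_0(1,X)|\big)/p_0(A|X).
\]
Since $\Psi_{\pi_\epsilon}(P_\epsilon)=P_\epsilon\phi_\epsilon=P_0\phi_\epsilon+\epsilon P_0[h_\epsilon\phi_\epsilon]$, Lemma~\ref{lem:bias} and dominated convergence give
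\[
\frac{\Psi^*(P_\epsilon)-\psi_0}{\epsilon}=P_0[h_\epsilon\phi_\epsilon]+O(|\epsilon|+|\epsilon|^{\gamma/2})\longrightarrow P_0[hD_0].
\]

\emph{Efficiency.} The scores are the bounded $h\in L_0^2$ with $\Cov_0(Y,h|A,X)$ bounded, and they form a linear space. For any bounded $b\in L_0^2$, centering $b\,\I\{\E_0[|Y|\mid A,X]\le m\}$ gives a score, which tends to $b$ in $L^2_0$ as $m\to\infty$. So the scores are dense in $L_0^2$. The gradient $D_0$, which is square integrable by the Donsker and consistency hypotheses, is therefore canonical, and (b) applies.
\end{proof}

\section{Proofs for Section~\ref{sec:general}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
By Conditions~\ref{c5} and~\ref{c7}, there are random variables $\eta_n=o_p(1)$ with
\[
\eta_n\ge\sup_{\pi\in\Pi}\frac{\sqrt n|r_\pi|+|t|\,|\hat\sigma_\pi-\sigma_\pi|}{\sigma_\pi}+\sup_{\pi\in\Pi^*}\frac{\sqrt n|\tilde r_\pi|+|z|\,|\hat\kappa_\pi-\kappa_\pi|}{\kappa_\pi}.
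\]
For every $\pi\in\Pi^*$, the definitions of the remainders then give
\begin{align}
\sqrt n(\hat\omega_\pi-\omega^*)+\hat\sigma_\pi t&\ge\sigma_\pi(\G_nf_\pi+t-\eta_n),\label{eq:survive}\\
\pm\sqrt n(\hat\psi_\pi-\psi_\pi)+\hat\kappa_\pi z&\ge\kappa_\pi(\pm\G_ng_\pi+z-\eta_n).\label{eq:wald}
\end{align}

The class $\Pi$ is totally bounded in $L^2(P_0)$. Indeed, finitely many policies that are pairwise more than $2\epsilon$ apart remain so under some empirical measure, by the law of large numbers. Their number is thus at most $\sup_QN(\epsilon,\Pi,L^2(Q))<\infty$.

We may therefore choose a Cauchy sequence $\pi_k\in\Pi^*$ with $\psi_{\pi_k}\to\psi_0^u$. By Conditions~\ref{c7} and~\ref{c8}, $f_{\pi_k}$ converges in $L_0^2$ to some $f^u$. After passing to a subsequence, it also converges almost surely, and the unit vectors $g_{\pi_k}$ converge weakly to some $g^u$. For each fixed $n$, almost surely,
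\begin{equation}\label{eq:limits}
\lim_k\G_nf_{\pi_k}=\G_nf^u,\qquad \limsup_k\G_ng_{\pi_k}\ge\G_ng^u .
\end{equation}
The first statement is immediate. For the second, $\G_n$ is a linear isometry from $L_0^2$ into $L^2(P_0^n)$, so $V_k=\G_n(g^u-g_{\pi_k})$ tends weakly to $0$. Each event $B_m=\{V_k\ge1/m\text{ for all }k\ge m\}$ is then null, because $\Pr(B_m)/m\le\E[V_k\I_{B_m}]\to0$ as $k\to\infty$.

On $E_n$, \eqref{eq:survive} and \eqref{eq:limits} show that $\pi_k\in\hat\Pi$ for all large $k$. Likewise, \eqref{eq:wald} and \eqref{eq:limits} show that $\hat\psi_{\pi_k}+\hat\kappa_{\pi_k}z/\sqrt n\ge\psi_{\pi_k}$ for infinitely many $k$. So the upper end of the interval is at least $\lim_k\psi_{\pi_k}=\psi_0^u$. The same argument applied to $-\Psi$ supplies $f^\ell$ and $-g^\ell$ and handles the lower end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Apply Lemma~\ref{lem:four} with $t=t_\beta$ and $z=z_{\alpha,\beta}>0$. By a union bound, the multivariate central limit theorem, Slutsky's lemma and the portmanteau theorem,
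\[
\limsup_n\Pr(E_n^c)\le\frac\beta2+\Pr\{\min(\G f^\ell,\G f^u)\le-t\}+\Pr\{\G g^\ell\ge z\}+\Pr\{\G g^u\le-z\}.
\]
As $f^\ell$ and $f^u$ lie in the closure of $\F$, the variables $\G f^\ell$ and $\G f^u$ are standard normal and almost surely at most $\sup_\F\G f$. By symmetry and the absence of atoms, the second term equals $\Pr\{\max(\G f^\ell,\G f^u)>t\}$, which is at most $\beta/2$. Weak limits of unit vectors have norm at most one, so $\G g^\ell$ and $\G g^u$ have variance at most one. Each of the last two terms is thus at most $(\alpha-\beta)/2$, and the sum is at most $\alpha$.
\end{proof}

\section{Proof and counterexample for the joint interval}\label{app:C}

This appendix is not needed for Theorems~\ref{thm:1} and~\ref{thm:2}. It uses two facts about Gaussian variables. First, adding an independent vector to a centered Gaussian vector cannot increase the probability of a symmetric convex set \cite{And}. Second, the supremum of the absolute value of a bounded, separable, centered Gaussian process with unit variances has no atoms \cite[Corollary 2.1]{CCK}.

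\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $B=\{\sup_\F|\G f|\le t\}$, and let $g\in\{g^\ell,g^u\}$ be the weak limit of $g_{\pi_k}$. For $f_1,\dots,f_m\in\F$, convergence of covariances gives
\[
(\G f_1,\dots,\G f_m,\G g_{\pi_k})\rightsquigarrow(\G f_1,\dots,\G f_m,\G g+\xi),
\]
where $\xi\sim N(0,1-\|g\|_2^2)$ is independent of $\G$. By \eqref{eq:joint}, the limit lies in the closed box $[-t,t]^m\times[-z,z]$ with probability at least $1-\alpha$. By the first fact, this remains true without $\xi$. Letting the $f_j$ exhaust a countable set that determines the supremum gives $\Pr(B,|\G g|\le z)\ge1-\alpha$.

Since $B$ is invariant under $\G\mapsto-\G$, each of $\Pr(B,\G g>z)$ and $\Pr(B,\G g<-z)$ is at most $\{\Pr(B)-(1-\alpha)\}/2$. Hence
\begin{equation}\label{eq:sym}
\Pr(B,\ \G g^\ell\le z,\ \G g^u\ge-z)\ge1-\alpha .
\end{equation}
If $\sup_\F|\G_nf|<t-\eta_n$, then $L_n^\dagger\le\omega^*$ by the definition of $\eta_n$, and the second requirement in $E_n$ holds almost surely by \eqref{eq:limits}. The class $\F\cup\{g^\ell,g^u\}$ is Donsker, so
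\[
\liminf_n\Pr(E_n)\ge\Pr\big(\sup\nolimits_\F|\G f|<t,\ \G g^\ell<z,\ \G g^u>-z\big).
\]
This equals the probability in \eqref{eq:sym}, by the second fact and because \eqref{eq:joint} forces $z>0$.
\end{proof}

\paragraph{Failure for asymmetric cutoffs.}
Let $X$ be uniform on $\{1,2,3\}$, and let $\Pi$ consist of the three policies $\pi_j=\I\{x=j\}$. Let $Y=(Y_1,Y_2)$ be standard bivariate normal under $P_0$. With $m_j=\E_PY_j$ and a constant $c>0$, define
\[
(\Omega_{\pi_1},\Omega_{\pi_2},\Omega_{\pi_3})(P)=(m_1,\ m_2,\ cm_1),\qquad
(\Psi_{\pi_1},\Psi_{\pi_2},\Psi_{\pi_3})(P)=(m_1-1,\ 1-m_2,\ m_1).
\]
Estimate $m_j$ by the sample mean and use the true standard deviations. Conditions~\ref{c5}--\ref{c8} hold, $\F$ is finite, all three policies are optimal, and $[\psi_0^\ell,\psi_0^u]=[-1,1]$.

Take $t=z=2.15$ and $t'=4$. With $\Phi$ the standard normal distribution function, the probability in \eqref{eq:joint} equals
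\[
\{2\Phi(2.15)-1\}\{\Phi(4)-\Phi(-2.15)\}\approx0.953
\]
for each policy. So \eqref{eq:joint} holds with $\alpha=0.05$.

The variables $W_j=\sqrt nP_nY_j$ are independent standard normals, and $\sqrt nL_n^\dagger\ge c(W_1-t')$. With probability tending to one, only the Wald interval of $\pi_1$ can reach $-1$, and only that of $\pi_2$ can reach $1$. Coverage then requires that both policies survive and that $W_1,W_2\le z$. The upper limit of the coverage probability is therefore at most
\[
\Pr\{c(W_1-t')-t\le W_j\le z\ \text{ for }j=1,2\}.
\]
As $c\downarrow0$, this tends to $\{2\Phi(2.15)-1\}^2\approx0.938$. For small fixed $c>0$, asymptotic coverage is thus below $0.95$.

\end{document}
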